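\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand\cL{\mathcal L}
\newcommand\oc{\mathord{!}}
\newcommand\with{\mathbin{\&}}
\newcommand\Id{\mathsf{Id}}
\newcommand\der{\mathsf{der}}
\newcommand\dig{\mathsf{dig}}
\newcommand\weak{\mathsf{weak}}
\newcommand\contr{\mathsf{contr}}
\newcommand\ev{\mathsf{ev}}
\newcommand\pr{\mathsf{pr}}
\newcommand\sm{\mathsf m}
\newcommand\sw{\mathsf w}
\newcommand\flip{\mathsf c}
\newcommand\sI{\mathsf I}
\newcommand\sL{\mathsf L}
\newcommand\tL{\widetilde{\mathsf L}}
\newcommand\bS{\mathbf S}
\newcommand\bT{\mathbf T}
\newcommand\inj[1]{\overline\pi_{#1}}
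\newcommand\pair[1]{\langle #1\rangle}
\newcommand\Case{\smallbreak\noindent$\triangleright$\ }

\newcommand\Achain{\textup{($\partial$\textbf{-chain})}}
\newcommand\Alocal{\textup{($\partial$\textbf{-local})}}
\newcommand\Alin[1]{\textup{($\partial$\textbf{-lin})$_{#1}$}}
\newcommand\Awith[1]{\textup{($\partial$\textbf{-\&})$_{#1}$}}
\newcommand\Aschwarz{\textup{($\partial$\textbf{-Schwarz})}}
\newcommand\Acalocal{\textup{($\partial$\textbf{ca-local})}}
\newcommand\Acalin{\textup{($\partial$\textbf{ca-lin})}}

\title{Coherent differentiation as a coalgebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ehrhard proved that, in a canonically summable model of linear logic,
the coherent differential structures correspond bijectively to the
$\oc$-coalgebra structures on $\sI=1\with1$ that are compatible with
three given morphisms. We give a short proof of this theorem under its
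original hypotheses. The chain rule says that $P\otimes\sI$ is a
coalgebra whenever $P$ is one, and each remaining axiom says that one
explicit morphism is a morphism of coalgebras. Two of these morphisms
compose to an identity, and this shows that the case $P=1$ determines
all the others. We need neither the calculus of mates nor the cartesian
structure of the category of coalgebras.
\end{abstract}

\section*{Introduction}

Coherent differentiation~\cite{Ehrhard21} gives derivatives to the
non-linear morphisms of models of Linear Logic (LL) in which addition
is only partially defined, such as coherence spaces and probabilistic
coherence spaces. It is based on a functor $\bS$, which sends an object
to the object of its summable pairs, and on a natural transformation
$\partial_X:\oc\bS X\to\bS\oc X$ subject to eight equations. In the
\emph{canonical} case, which covers the models just mentioned, one has
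$\bS X=(\sI\multimap X)$ with $\sI=1\with1$. The central result
of~\cite{Ehrhard21} is that giving $\partial$ is then the same as
giving a single coalgebra structure $\delta:\sI\to\oc\sI$ which
satisfies three equations. So one would like a direct answer to the
following question.
\begin{quote}
Why does one morphism $\sI\to\oc\sI$ determine the derivatives at all
types?
\end{quote}

Our answer is modelled on a fact of algebra: the algebra
$A[\varepsilon]$ of dual numbers over a commutative $K$-algebra $A$ is
$A\otimes K[\varepsilon]$. We attach to $\partial$ an operation $\bT$
on $\oc$-coalgebras, which plays the role of
$A\mapsto A[\varepsilon]$ and from which $\partial$ can be recovered.
The carrier of $\bT P$ is $P\otimes\sI$. The Leibniz axiom and the
vanishing of derivatives in the direction $0$ provide two coalgebra
morphisms
\[
  \bT P=\bT(P\otimes1)\longrightarrow\bT P\otimes\bT1
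  \longrightarrow P\otimes\bT1
\]
whose composite is the identity of $P\otimes\sI$. Hence
$\bT P=P\otimes\bT1$, and $\bT1$ is the required coalgebra.

\paragraph*{Content.}
Section~\ref{sec:prelim} recalls the standard facts on coalgebras that
we use. Section~\ref{sec:canonical} recalls the two structures to be
compared. In Section~\ref{sec:main} we define $\bT$ and translate the
axioms of $\partial$ into properties of $\bT$. This is done once, by
equivalences, and serves for both directions of the correspondence,
which is Theorem~\ref{th:main}. In Section~\ref{sec:lafont} we derive
the existence and uniqueness of $\partial$ when the exponential is
free.

\paragraph*{Related work.}
Theorems~\ref{th:main} and~\ref{th:lafont} are Theorems~4.8 and~4.9
of~\cite{Ehrhard21} (numbers refer to the arXiv preprint), and our
contribution is the proof of the first. The original argument turns
$\partial$ into a natural transformation
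$\oc X\otimes\sI\to\oc(X\otimes\sI)$ with its own list of axioms, and
relates this list to $\delta$ in each direction separately. It uses
the cartesian structure of the category of coalgebras, and long
computations which move the monoidal structure of $\oc$ past the Seely
isomorphisms and past this transformation (Lemmas~1.3, 4.5, 4.6 and
Theorem~4.5 there). None of these is needed here. From that paper we
keep the definitions and the idea of transposing along
$\_\otimes\sI\dashv\bS$. Our Lemma~\ref{lem:transpose} contains
descriptions of the structure of $\bS$ given there, and we prove it
again.

Ehrhard and Walch have twice reorganized and generalized this theory.
In~\cite{EW25} the passage through the adjunction is recognized as a
mate construction. In~\cite{EW26}, which allows general monoids of
degrees, it becomes a transport of symmetric monoids along strong
functors, and the cartesian structure of the category of coalgebras is
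among the preliminaries. For this comparison we rely on the account
these papers give of their methods; we have not compared the proofs
line by line. Our argument requires none of this machinery.

That distributive laws correspond to liftings is
classical~\cite{Beck69,PW02}, and Lemma~\ref{lem:chain} is an instance
of this principle, proved here directly. In additive categories,
Cockett, Lemay and Lucyshyn-Wright~\cite{CLL20} already use a
differentiation to lift the dual numbers construction to
Eilenberg-Moore categories. Lemay~\cite{Lemay19} relates mixed
distributive laws for a monad $A\otimes\_$ to coalgebra structures on
$A$. Dependencies between the axioms of additive differentiation, in
the spirit of Remark~\ref{rk:redundant}, are studied in~\cite{BCLS20}.

\section{Preliminary notions and results}\label{sec:prelim}

Composition is written by juxtaposition, and an object also stands for
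its identity morphism. By Mac Lane's coherence theorem we take the
associativity and unit isomorphisms of $\otimes$ to be identities. The
symmetry is $\gamma$.

\subsection{Resource categories}

Throughout the paper $\cL$ is a \emph{resource category}, that is, a
Seely category in the sense of~\cite{Mellies09} which is not required
to be closed and which has zero morphisms, absorbing for composition
and for $\otimes$. So $\cL$ is a symmetric monoidal category with
finite products $(\top,\with,\pr_0,\pr_1)$ and a comonad
$(\oc,\der,\dig)$. It has isomorphisms $\sm^0:1\to\oc\top$ and
$\sm^2:\oc X_0\otimes\oc X_1\to\oc(X_0\with X_1)$ which make $\oc$ a
strong symmetric monoidal functor from $(\cL,\with)$ to
$(\cL,\otimes)$, and
\begin{equation}\label{eq:seely}
  \sm^2\,(\dig\otimes\dig)=\oc\pair{\oc\pr_0,\oc\pr_1}\,\dig\,\sm^2 .
\end{equation}
It is standard~\cite{Bierman95,Mellies09} that
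\[
  \mu^0=\oc(\sm^0)^{-1}\,\dig\,\sm^0:1\to\oc1,\qquad
  \mu^2=\oc\bigl((\der\otimes\der)\,(\sm^2)^{-1}\bigr)\,\dig\,\sm^2
  :\oc X_0\otimes\oc X_1\to\oc(X_0\otimes X_1)
\]
make $\oc$ a symmetric monoidal comonad on $(\cL,\otimes)$.

\subsection{Coalgebras and promotion}

A \emph{coalgebra} is an object $P$ with a morphism $h_P:P\to\oc P$
such that $\der\,h_P=\Id$ and $\dig\,h_P=\oc h_P\,h_P$. We call
$k:P\to Q$ \emph{coalgebraic} if $h_Q\,k=\oc k\,h_P$. In particular,
if the identity morphism is coalgebraic from one coalgebra structure
to another, then the two structures are equal.

Since $\oc$ is a symmetric monoidal comonad, $1$ and $P\otimes Q$ are
coalgebras, with structures $\mu^0$ and $\mu^2\,(h_P\otimes h_Q)$.
This tensor product of coalgebras is associative with unit $1$, the
symmetries are coalgebraic, and so is any tensor product of
coalgebraic morphisms.

Each $\oc X$ is a coalgebra with structure $\dig$. The
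\emph{promotion} of $g:P\to X$ is
\[
  g^!=\oc g\,h_P:P\to\oc X .
\]
It is the unique coalgebraic morphism such that $\der\,g^!=g$. We have
\begin{equation}\label{eq:prom}
  \oc l\,g^!=(l\,g)^!,\qquad \dig\,g^!=(g^!)^!,\qquad
  \Id^!=h_P,\qquad \der^!=\Id .
\end{equation}
By the last equation, two morphisms out of $\oc Y$ are equal iff they
agree on all promotions $f^!:P\to\oc Y$.

\begin{lemma}\label{lem:criterion}
Let $P,Q$ be coalgebras and $k\in\cL(P,Q)$. If $k$ is coalgebraic then
$g^!\,k=(g\,k)^!$ for every $g:Q\to X$. Conversely, if this equation
holds for one $g$ such that $g^!$ has a left inverse in $\cL$, for
instance $g=\Id$, then $k$ is coalgebraic.
\end{lemma}
\begin{proof}
If $k$ is coalgebraic then
$\oc g\,h_Q\,k=\oc g\,\oc k\,h_P$. Conversely we have
\[
  \oc(g^!)\,h_Q\,k=\dig\,g^!\,k=\dig\,(g\,k)^!
  =\oc\bigl((g\,k)^!\bigr)\,h_P=\oc(g^!)\,\oc k\,h_P ,
\]
and $\oc(g^!)$ has a left inverse.
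\end{proof}

The next lemma is all we need from the Seely isomorphisms. It is well
known, and we include a proof.

\begin{lemma}\label{lem:seely}
Every coalgebra $P$ has exactly one coalgebraic morphism
$\sw_P:P\to1$. For $g_i:P_i\to X_i$ ($i=0,1$) one has
\[
  \sm^2\,(g_0^!\otimes g_1^!)
  =\pair{g_0\otimes\sw_{P_1},\ \sw_{P_0}\otimes g_1}^! .
\]
\end{lemma}
\begin{proof}
By definition of $\mu^0$, the isomorphism $\sm^0$ is coalgebraic. The
only coalgebraic morphism $P\to\oc\top$ is $0^!$, whence the first
claim, with $\sw_{\oc X}=(\sm^0)^{-1}\,\oc0$.

Let $u=(\der\otimes\der)\,(\sm^2)^{-1}$ and
$n=\pair{\oc\pr_0,\oc\pr_1}^!$. Then $\mu^2=u^!\,\sm^2$,
and~\eqref{eq:seely} reads $\sm^2\,(\dig\otimes\dig)=n\,\sm^2$, so
that $u\,n=(\sm^2)^{-1}$. The structure of $\oc X_0\otimes\oc X_1$ is
therefore
\[
  \mu^2\,(\dig\otimes\dig)=u^!\,n\,\sm^2=(u\,n)^!\,\sm^2
  =\oc(\sm^2)^{-1}\,\dig\,\sm^2 ,
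\]
which means that $\sm^2$ is coalgebraic. So
$\sm^2\,(g_0^!\otimes g_1^!)$ is coalgebraic, and it remains to
compute its composite with $\der$. Naturality and the unit law of
$\sm^2$ give $\oc\pr_0\,\sm^2=\oc X_0\otimes\sw_{\oc X_1}$. Hence
$\pr_0\,\der\,\sm^2\,(g_0^!\otimes g_1^!)
=g_0\otimes(\sw_{\oc X_1}\,g_1^!)=g_0\otimes\sw_{P_1}$, and
symmetrically for $\pr_1$.
\end{proof}

\section{Canonically summable categories}\label{sec:canonical}

\subsection{The summability structure}

Let $\sI=1\with1$, with points $\inj0=\pair{\Id,0}$,
$\inj1=\pair{0,\Id}$ and $\Delta=\pair{\Id,\Id}$ in $\cL(1,\sI)$.
Assume that $\_\otimes\sI$ has a right adjoint
$\bS=(\sI\multimap\_)$, with counit $\ev$. We write
$f^\flat=\ev\,(f\otimes\sI):Y\otimes\sI\to X$ for the transpose of
$f:Y\to\bS X$. Transposition is a bijection, and
\[
  (\bS l\,f\,k)^\flat=l\,f^\flat\,(k\otimes\sI),
\]
a rule that we use without mention. Natural transformations
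$\pi_0,\pi_1,\sigma:\bS X\to X$ are defined by
\begin{equation}\label{eq:proj}
  \pi_i\,f=f^\flat\,(Y\otimes\inj i),\qquad
  \sigma\,f=f^\flat\,(Y\otimes\Delta).
\end{equation}

From now on $\cL$ is \emph{canonically summable}, meaning that
$(\bS,\pi_0,\pi_1,\sigma)$ is a summability structure in the sense
of~\cite[Section~2]{Ehrhard21}. Here is what this provides. The
$\pi_i$ are jointly monic. The partial addition
$\pi_0\,f+\pi_1\,f=\sigma\,f$ is commutative and associative, with
neutral element $0$. Last, the morphisms which occur in the axioms of
differentiation exist. These are the natural transformations
$\iota_0:X\to\bS X$, $\tau:\bS^2X\to\bS X$,
$\flip:\bS^2X\to\bS^2X$ and
$\sL:\bS X_0\otimes\bS X_1\to\bS(X_0\otimes X_1)$, and the morphism
$\tL:\sI\to\sI\otimes\sI$, characterized by
\begin{align*}
  \pi_0\,\iota_0&=\Id, & \pi_1\,\iota_0&=0,\\
  \pi_0\,\tau&=\pi_0\,\pi_0, & \pi_1\,\tau&=\pi_1\,\pi_0+\pi_0\,\pi_1,\\
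  \pi_0\,\sL&=\pi_0\otimes\pi_0, &
  \pi_1\,\sL&=\pi_0\otimes\pi_1+\pi_1\otimes\pi_0,\\
  \tL\,\inj0&=\inj0\otimes\inj0, &
  \tL\,\inj1&=\inj0\otimes\inj1+\inj1\otimes\inj0,
\end{align*}
and $\pi_i\,\pi_j\,\flip=\pi_j\,\pi_i$. As $\bS$ is a right adjoint,
$\bS\top$ is terminal and
$\varphi=\pair{\bS\pr_0,\bS\pr_1}:\bS(X_0\with X_1)\to\bS X_0\with\bS X_1$
is invertible. We also set
\[
  \ell=(Y_0\otimes\gamma_{Y_1,\sI}\otimes\sI)\,(Y_0\otimes Y_1\otimes\tL)
  :Y_0\otimes Y_1\otimes\sI\to(Y_0\otimes\sI)\otimes(Y_1\otimes\sI).
\]

\begin{lemma}\label{lem:transpose}
For $g:Y\to X$, $f:Y\to\bS^2X$ and $f_i:Y_i\to\bS X_i$ we have
\begin{align*}
  (\iota_0\,g)^\flat&=g\otimes\pr_0, &
  (\tau\,f)^\flat&=f^{\flat\flat}\,(Y\otimes\tL),\\
  (\flip\,f)^{\flat\flat}&=f^{\flat\flat}\,(Y\otimes\gamma), &
  (\sL\,(f_0\otimes f_1))^\flat&=(f_0^\flat\otimes f_1^\flat)\,\ell .
\end{align*}
Moreover the counit laws
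$(\pr_0\otimes\sI)\,\tL=\Id=(\sI\otimes\pr_0)\,\tL$ hold.
\end{lemma}
\begin{proof}
By~\eqref{eq:proj}, $a_0+a_1=a$ in $\cL(Y,X)$ iff there is
$b:Y\otimes\sI\to X$ with $b\,(Y\otimes\inj i)=a_i$ and
$b\,(Y\otimes\Delta)=a$. Replacing $b$ with $l\,b\,(k\otimes\sI)$ or
with $Z\otimes b$, and using the symmetry, we see that composition and
$\otimes$ preserve existing sums in each argument. Also
by~\eqref{eq:proj}, we have
$\pi_i\,\pi_j\,f=f^{\flat\flat}\,(Y\otimes\inj j\otimes\inj i)$. Since
the $\pi_i$ are jointly monic, the $Y\otimes\inj i$ are jointly epic,
and so are the $Y\otimes\inj j\otimes\inj i$.

So it suffices to evaluate each equation at $\inj0$ and at $\inj1$.
For $\iota_0$, both sides give $g$ and $0$. For $\tau$, they give
$\pi_0\pi_0f$ and $\pi_1\pi_0f+\pi_0\pi_1f$. For $\sL$, they give
$\pi_0f_0\otimes\pi_0f_1$ and
$\pi_0f_0\otimes\pi_1f_1+\pi_1f_0\otimes\pi_0f_1$. For the counit
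laws, they give $\inj0$ and $\inj1+0=\inj1$. For $\flip$, both sides
give $\pi_j\pi_if$ at $\inj j\otimes\inj i$.
\end{proof}

\subsection{Differential structures and coalgebra structures}

\begin{definition}
A \emph{differential structure} is a natural transformation
$\partial_X:\oc\bS X\to\bS\oc X$ such that
\begin{center}
\renewcommand\arraystretch{1.3}
\begin{tabular}{ll}
\Achain & $\bS\der\ \partial=\der$\quad and\quad
          $\bS\dig\ \partial=\partial\ \oc\partial\ \dig$\\
\Alocal & $\pi_0\ \partial=\oc\pi_0$\\
\Alin1 & $\iota_0=\partial\ \oc\iota_0$\\
\Alin2 & $\tau\ \bS\partial\ \partial=\partial\ \oc\tau$\\
\Aschwarz & $\flip\ \bS\partial\ \partial
            =\bS\partial\ \partial\ \oc\flip$\\
\Awith1 & $\bS(\sm^0)^{-1}\ \partial_\top
          =\iota_0\ (\sm^0)^{-1}\ \oc0$\\
\Awith2 & $\bS(\sm^2)^{-1}\ \partial_{X_0\with X_1}
          =\sL\ (\partial_{X_0}\otimes\partial_{X_1})\
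          (\sm^2)^{-1}\ \oc\varphi$.
\end{tabular}
\end{center}
\end{definition}

For a coalgebra $D=(\sI,\delta)$, the conditions considered
in~\cite{Ehrhard21} are the following.
\begin{center}
\renewcommand\arraystretch{1.3}
\begin{tabular}{ll}
\Acalocal & $\inj0:1\to D$ is coalgebraic.\\
\Acalin & $\pr_0:D\to1$ and $\tL:D\to D\otimes D$ are coalgebraic.
\end{tabular}
\end{center}
With such a $\delta$ one associates
$\partial^\delta_X:\oc\bS X\to\bS\oc X$, defined by
\[
  (\partial^\delta_X)^\flat=\oc\ev\ \mu^2\,(\oc\bS X\otimes\delta).
\]

\section{Differentiation as an operation on coalgebras}\label{sec:main}

\subsection{The chain rule}

Let $\partial_X:\oc\bS X\to\bS\oc X$ be any natural transformation.
Given a coalgebra $P$, let $\eta:P\to\bS(P\otimes\sI)$ be such that
$\eta^\flat=\Id$. We define $\bT P$ to be the object $P\otimes\sI$
equipped with
\[
  h_{\bT P}=(\partial\,\eta^!)^\flat:P\otimes\sI\to\oc(P\otimes\sI).
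\]
For $g:\bT P\to X$ we write $g^!=\oc g\,h_{\bT P}$, even before
knowing that $\bT P$ is a coalgebra.

\begin{lemma}\label{lem:chain}
For every coalgebra $P$ and every $f:P\to\bS X$,
\begin{equation}\label{eq:key}
  (\partial\,f^!)^\flat=(f^\flat)^! .
\end{equation}
In particular $\bT$ determines $\partial$. Moreover \Achain{} holds
iff every $\bT P$ is a coalgebra.
\end{lemma}
\begin{proof}
Let $g=f^\flat$, so that $f=\bS g\,\eta$. By naturality
$\partial\,f^!=\partial\,\oc\bS g\,\eta^!=\bS\oc g\,\partial\,\eta^!$,
whose transpose is $\oc g\,h_{\bT P}$. This is~\eqref{eq:key}. Taking
$f=\der$ gives $\partial^\flat=(\der^\flat)^!$, so $\bT$ determines
$\partial$.

Now precompose the two equations of \Achain{} with $f^!$ and
transpose. Using~\eqref{eq:key} and
$\oc\partial\,\dig\,f^!=(\partial\,f^!)^!$, we obtain
\[
  \der\,g^!=g\qquad\text{and}\qquad\dig\,g^!=(g^!)^! .
\]
So \Achain{} holds iff these equations hold for all $P$ and all
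$g:\bT P\to X$. For $g=\Id$ they are the coalgebra laws of $\bT P$,
and they hold for all $g$ as soon as $\bT P$ is a coalgebra.
\end{proof}

\subsection{The other axioms}

\begin{lemma}\label{lem:dictionary}
Assume \Achain. Each of the first four axioms below holds iff the
morphism $k$ facing it is coalgebraic for all coalgebras $P$. If
\Alin1 holds, then \Awith1 holds, and \Awith2 holds iff $\ell$ is
coalgebraic for all $P_0,P_1$.
\begin{center}
\renewcommand\arraystretch{1.2}
\begin{tabular}{lll}
\toprule
\textup{axiom} & $k$ & \textup{source and target}\\
\midrule
\Alocal & $P\otimes\inj0$ & $P\to\bT P$\\
\Alin1 & $P\otimes\pr_0$ & $\bT P\to P$\\
\Alin2 & $P\otimes\tL$ & $\bT P\to\bT\bT P$\\
\Aschwarz & $P\otimes\gamma$ & $\bT\bT P\to\bT\bT P$\\
\Awith2 & $\ell$ & $\bT(P_0\otimes P_1)\to\bT P_0\otimes\bT P_1$\\
\bottomrule
\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
We precompose each axiom with an arbitrary promotion and transpose,
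using \eqref{eq:prom}, \eqref{eq:key} and Lemma~\ref{lem:transpose}.
The result is always the equation $g^!\,k=(g\,k)^!$ of
Lemma~\ref{lem:criterion}. In the first four cases $g$ ranges over all
morphisms out of the target of $k$, so that lemma gives the
equivalence.

\Case \Alocal. For $f:P\to\bS X$ and $g=f^\flat$,
\[
  \pi_0\,\partial\,f^!=(\partial\,f^!)^\flat\,k=g^!\,k,\qquad
  \oc\pi_0\,f^!=(\pi_0\,f)^!=(g\,k)^! .
\]

\Case \Alin1. For $g:P\to X$,
\[
  (\iota_0\,g^!)^\flat=g^!\,k,\qquad
  (\partial\,\oc\iota_0\,g^!)^\flat=((\iota_0\,g)^\flat)^!=(g\,k)^! .
\]

\Case \Alin2 and \Aschwarz. Let $f:P\to\bS^2X$ and
$g=f^{\flat\flat}$. Applying~\eqref{eq:key} to $P$ and then to $\bT P$
gives
$(\bS\partial\,\partial\,f^!)^{\flat\flat}
=(\partial\,(f^\flat)^!)^\flat=g^!$. Hence, each line with its own $k$,
\begin{align*}
  (\tau\,\bS\partial\,\partial\,f^!)^\flat&=g^!\,k, &
  (\partial\,\oc\tau\,f^!)^\flat&=((\tau\,f)^\flat)^!=(g\,k)^!,\\
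  (\flip\,\bS\partial\,\partial\,f^!)^{\flat\flat}&=g^!\,k, &
  (\bS\partial\,\partial\,\oc\flip\,f^!)^{\flat\flat}
  &=((\flip\,f)^{\flat\flat})^!=(g\,k)^! .
\end{align*}

\Case \Awith1. From here on assume \Alin1. Since $\bS\top$ is
terminal, $\iota_0\,0=\Id_{\bS\top}$. So
$\partial_\top=\partial_\top\,\oc\iota_0\,\oc0=\iota_0\,\oc0$, and
\Awith1 follows by naturality of $\iota_0$.

\Case \Awith2. This axiom is equivalent to
$\bS\sm^2\,\sL\,(\partial\otimes\partial)
=\partial\,\oc\varphi^{-1}\,\sm^2$. It holds iff it holds after
precomposition with all $f_0^!\otimes f_1^!$, where
$f_i:P_i\to\bS X_i$, because $\der^!\otimes\der^!=\Id$. Set
$g_i=f_i^\flat$ and
\[
  f=\varphi^{-1}\,\pair{f_0\otimes\sw_{P_1},\ \sw_{P_0}\otimes f_1},
  \qquad
  g=\pair{g_0\otimes\sw_{\bT P_1},\ \sw_{\bT P_0}\otimes g_1}.
\]
By Lemma~\ref{lem:seely} the two sides become
\begin{align*}
  \bigl(\bS\sm^2\,\sL\,(\partial f_0^!\otimes\partial f_1^!)\bigr)^\flat
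  &=\sm^2\,(g_0^!\otimes g_1^!)\,\ell=g^!\,\ell,\\
  \bigl(\partial\,\oc\varphi^{-1}\,\sm^2\,(f_0^!\otimes f_1^!)\bigr)^\flat
  &=(\partial\,f^!)^\flat=(f^\flat)^! .
\end{align*}
As $P\otimes\pr_0$ is coalgebraic, we have
$\sw_{\bT P}=\sw_P\otimes\pr_0$ by uniqueness. So the counit laws give
\[
  g\,\ell=\pair{g_0\,(P_0\otimes\sw_{P_1}\otimes\sI),\
  \sw_{P_0}\otimes g_1}=f^\flat .
\]
Thus \Awith2 says that $g^!\,\ell=(g\,\ell)^!$ for all $g$ of the
above form. Lemma~\ref{lem:criterion} applies again: when $g_0$ and
$g_1$ are identities,
$g^!=\sm^2\,(h_{\bT P_0}\otimes h_{\bT P_1})$ has the left inverse
$(\der\otimes\der)\,(\sm^2)^{-1}$.
\end{proof}

\subsection{The correspondence}

\begin{theorem}[Ehrhard]\label{th:main}
Let $\cL$ be a canonically summable resource category. The map
$\delta\mapsto\partial^\delta$ is a bijection from the $\oc$-coalgebra
structures on $\sI$ which satisfy \Acalocal{} and \Acalin{} onto the
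differential structures of $\cL$. Its inverse sends $\partial$ to
$h_{\bT1}$.
\end{theorem}
\begin{proof}
\Case \emph{From $\delta$ to $\partial$.} Let $D=(\sI,\delta)$ be a
coalgebra which satisfies the two conditions. For $f:Y\to\bS X$, the
naturality of $\mu^2$ gives
\[
  (\partial^\delta\,\oc f)^\flat
  =\oc(f^\flat)\ \mu^2\,(\oc Y\otimes\delta).
\]
With $f=\bS l$, whose transpose is $l\,\ev$, this says that
$\partial^\delta$ is natural. With $f=\eta$ it gives
$h_{\bT P}=\mu^2\,(h_P\otimes\delta)$, that is
\begin{equation}\label{eq:tensor}
  \bT P=P\otimes D .
\end{equation}
So \Achain{} holds by Lemma~\ref{lem:chain}. The five morphisms of
Lemma~\ref{lem:dictionary} are built from $\inj0$, $\pr_0$, $\tL$,
identities and symmetries by composition and tensor product. Hence
they are coalgebraic, and $\partial^\delta$ is a differential
structure. Last, \eqref{eq:tensor} gives $h_{\bT1}=\delta$.

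\Case \emph{From $\partial$ to $\delta$.} Let $\partial$ be a
differential structure. By Lemma~\ref{lem:chain},
$D=\bT1=(\sI,\delta)$ is a coalgebra. By Lemma~\ref{lem:dictionary}
with $P=P_0=P_1=1$, the morphisms $\inj0:1\to D$, $\pr_0:D\to1$ and
$\ell=\tL:D\to D\otimes D$ are coalgebraic. These are the conditions
\Acalocal{} and \Acalin. By the same lemma, for every coalgebra $P$
the composite
\[
  \bT P=\bT(P\otimes1)
  \xrightarrow{\ \ell\,=\,P\otimes\tL\ }\bT P\otimes D
  \xrightarrow{\ (P\otimes\pr_0)\otimes D\ }P\otimes D
\]
is coalgebraic. By the counit law it is the identity of
$P\otimes\sI$, so $\bT P=P\otimes D$. In view of~\eqref{eq:tensor},
$\partial$ and $\partial^\delta$ have the same operation $\bT$.
Therefore $\partial=\partial^\delta$ by Lemma~\ref{lem:chain}.
\end{proof}

\begin{remark}\label{rk:redundant}
The second half of the proof uses only \Achain, \Alocal, \Alin1 and
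\Awith2. So, in a canonically summable resource category, these axioms
imply \Alin2, \Awith1 and \Aschwarz. The redundancy of \Aschwarz{} can
also be read off from the proof in~\cite{Ehrhard21}.
\end{remark}

\section{The case of the free exponential}\label{sec:lafont}

A resource category is \emph{Lafont} when its exponential structure is
the one induced by cofree commutative comonoids~\cite{Mellies09}. Then
$\oc X$, with $\weak=\sw_{\oc X}$ and
$\contr=(\sm^2)^{-1}\,\oc\pair{\Id,\Id}$, is a commutative comonoid,
and composition with $\der$ is a bijection from the comonoid morphisms
$C\to\oc X$ to $\cL(C,X)$, for each commutative comonoid $C$. The
morphisms $\oc l$, $\dig$, $\mu^0$ and $\mu^2$ are comonoid morphisms.

\begin{theorem}[Ehrhard]\label{th:lafont}
A canonically summable Lafont resource category has exactly one
differential structure.
\end{theorem}
\begin{proof}
For a commutative comonoid $C$, let $\delta_C:C\to\oc C$ be the
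comonoid morphism such that $\der\,\delta_C=\Id$. For any comonoid
morphism $k:C\to C'$ we have
\[
  \dig\,\delta_C=\oc\delta_C\,\delta_C,\quad
  \delta_{C'}\,k=\oc k\,\delta_C,\quad
  \delta_1=\mu^0,\quad
  \delta_{C\otimes C'}=\mu^2\,(\delta_C\otimes\delta_{C'}),
\]
because in each equation the two sides are comonoid morphisms which
agree after composition with $\der$.

The triple $(\sI,\pr_0,\tL)$ is a commutative comonoid. The counit
laws are in Lemma~\ref{lem:transpose}, and the other laws are checked
at $\inj0$ and $\inj1$, where they follow from the commutativity and
associativity of sums. The morphisms $\inj0$, $\pr_0$ and $\tL$ are
comonoid morphisms, the last one by commutativity. Hence $\delta_\sI$
is a coalgebra structure which satisfies \Acalocal{} and \Acalin.

Let $\delta$ be any coalgebra structure on $\sI$ which satisfies
\Acalin. By Lemma~\ref{lem:seely} we have $\weak\,\delta=\pr_0$ and,
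using also Lemma~\ref{lem:criterion},
\[
  \sm^2\,(\delta\otimes\delta)\,\tL
  =\pair{\sI\otimes\pr_0,\ \pr_0\otimes\sI}^!\,\tL
  =\pair{\Id,\Id}^!=\sm^2\,\contr\,\delta .
\]
So $\delta$ is a comonoid morphism, and $\delta=\delta_\sI$. We
conclude by Theorem~\ref{th:main}.
\end{proof}

\begin{example}
In coherence spaces with the multiset exponential, the web of $\sI$ is
$\{0,1\}$, and $\delta$ relates $0$ to the multisets $[0,\dots,0]$ and
$1$ to the multisets $[1,0,\dots,0]$, see~\cite[Section~5]{Ehrhard21}.
By~\eqref{eq:tensor}, whenever $h_P$ relates $a$ to
$[a_1,\dots,a_n]$, the structure $h_{\bT P}$ relates $(a,0)$ to
$[(a_1,0),\dots,(a_n,0)]$, and relates $(a,1)$ to each multiset
obtained from this one by changing a single $0$ into $1$. This is the
rule for differentiating a product one factor at a time.
\end{example}

\section*{Conclusion}

In the canonical case, the axioms of coherent differentiation say that
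transposition commutes with promotion, as in~\eqref{eq:key}, and that
five explicit morphisms are coalgebraic. The reduction to a single
coalgebra is then a consequence of the counit law of $\tL$. The
particular shape of $1\with1$ enters the proof of
Theorem~\ref{th:main} only through~\eqref{eq:proj} and
Lemma~\ref{lem:transpose}. We therefore expect the same argument to
apply to the objects of degrees of~\cite{EW25,EW26}, but we have not
carried this out.

\end{document}
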